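\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\Ack}{\mathsf{Ack}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\AMq}{\mathrm{AM(2QCFA)}}
\newcommand{\IPq}{\mathrm{IP(2QCFA)}}
\newcommand{\QIPq}{\mathrm{QIP(2QCFA)}}
\newcommand{\PR}{\mathrm{PR}}
\newcommand{\LINACK}{\mathrm{LINACK}}
\newcommand{\REC}{\mathrm{R}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\iup}{\mathsf{up}}
\newcommand{\idown}{\mathsf{down}}
\newcommand{\ibot}{\mathsf{bot}}
\newcommand{\itop}{\mathsf{top}}
\newcommand{\Move}{\mathsf{Move}}
\newcommand{\Carry}{\mathsf{Carry}}

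\begin{document}
\pagestyle{plain}

\title{The Exact Power of Interactive Proofs with Finite Quantum Verifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study interactive proofs in which the verifier is a two-way finite automaton with a
quantum register of constant size (a 2QCFA). Amplitudes are algebraic, time is
unrestricted, and nonmembers must be rejected with high probability. Such verifiers were
known to handle PSPACE and some NEXP-complete languages. We determine their power exactly.
With public coins they verify the \emph{primitive recursive} languages. With private coins
they verify the languages decidable in \emph{Ackermannian time} $\Ack(O(n))$. With quantum
messages they verify \emph{all decidable} languages. In particular, the three models are
distinct. The protocols have rational amplitudes and perfect completeness, and they halt
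with probability~1 against every prover. The first two results rest on an analysis of
safety objectives in quantum partially-observable Markov decision processes, for which we
show that almost-sure and positive winning are ACKERMANN-complete, and that the value can
be approximated to any precision.
\end{abstract}

\section{Introduction}

\noindent{\bf Space-bounded interactive proofs.}
In an interactive proof, a prover of unlimited power tries to convince a weak verifier that
a word belongs to a language. When only the memory of the verifier is limited, the
interaction can be very long, and even a probabilistic finite automaton with private coins
can verify every language in $\DTIME(2^{O(n)})$~\cite{DS92}.

\smallskip\noindent{\bf Weak vs. strong soundness.}
A verifier without a clock may never halt, and so there are two notions of soundness.
\emph{Weak} soundness asks that nonmembers be rarely accepted. Under this notion, finite
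automata verify all recursively enumerable languages~\cite{CL89}. The standard,
\emph{strong} notion asks that nonmembers be rejected with high probability, so that a
prover gains nothing by talking forever. Under strong soundness, classical finite automata
verify only languages of elementary complexity~\cite{CL89}. This paper is about strong
soundness.

\smallskip\noindent{\bf Finite quantum verifiers.}
A \emph{two-way finite automaton with quantum and classical states} (2QCFA)~\cite{AW02} has
a classical input head and a fixed number of qubits. Its use as a verifier goes back to
Yakary{\i}lmaz~\cite{Yak12a,Yak12b} and to Zheng, Qiu, and Gruska~\cite{ZQG}. We write
$\AMq$ for the class of languages verified when all measurement outcomes are public, $\IPq$
when they can be private, and $\QIPq$ when, in addition, messages can be quantum. A
sequence of protocols has enlarged the known part of $\AMq$, but the extent of these
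classes has remained open. We know of no earlier time bound for any of them, and of no
separation between them.

\smallskip\noindent{\bf Soundness as a safety objective.}
A prover who wants to avoid rejection controls a partially-observable Markov decision
process (POMDP) with a safety objective. For classical POMDPs, Chatterjee, Doyen, and
Henzinger~\cite{CDH10} tie positive winning for safety to almost-sure winning, in both
directions. A controller that survives with positive probability can reach a state from
which it survives with certainty; this gives their upper bound. Conversely, restarting a
test forever turns any unavoidable risk, however small, into failure with probability~1;
this gives their lower bound. We carry this idea over to quantum systems. There, reaching
a safe state has to be replaced by overlapping a safe subspace, and the unavoidable risk
can be Ackermannianly small.

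\smallskip\noindent{\bf Contribution.}
The best results that we know of for rational amplitudes are these:
(a)~$\AMq$ contains $\DTIME(2^{O(n)})$ and some NEXP-complete
languages~\cite{Yak12a,Yak12b};
(b)~$\AMq$ contains PSPACE~\cite{Yak25}; and
(c)~all decidable languages can be verified if the automaton is given an unbounded
counter~\cite{Yak13} or a second prover~\cite{FS89,YSD14}.
We prove the following.
\begin{enumerate}
\item $\AMq$ is the class of primitive recursive languages, and $\IPq$ is the class of
languages decidable in time $\Ack(O(n))$. Thus a finite quantum verifier with public coins
is strictly stronger than a classical one with private coins, and private coins make it
strictly stronger again.

\item For quantum POMDPs with safety objectives, almost-sure and positive winning are
ACKERMANN-complete, and the value can be approximated in Ackermannian time. In each fixed
dimension, all three problems are primitive recursive.

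\item $\QIPq$ is the class of decidable languages. A single prover and constant space
suffice, and qubits need to travel only from the verifier to the prover.
\end{enumerate}

\smallskip\noindent{\bf Related work.}
Some restriction on amplitudes is needed, as arbitrary real amplitudes allow every language
to be verified~\cite{SY14}. Nishimura and Yamakami~\cite{NY09} study quantum messages for a
different kind of quantum automaton. Quantum decision processes were introduced
in~\cite{BBA14,YY14}, where several reachability problems are shown undecidable. The
classical versions of the two qualitative safety problems are
EXPTIME-complete (see~\cite{CDH10}).

Besides the idea of~\cite{CDH10}, we use several known techniques. Descending chains of
finite unions of subspaces appear in work on matrix products~\cite{LW95} and on quantum
programs~\cite{LYY14}, and we bound their length in the manner of~\cite{FFSS11,BDSW17}.
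Storing strings in amplitudes and comparing them by subtraction is the method by which
Yakary{\i}lmaz obtains weak soundness~\cite{Yak12a}. Computing the inverse of the Ackermann
function with unreliable counters follows Urquhart~\cite{Urq99} and
Schnoebelen~\cite{Sch10}. Monitoring one secretly chosen position, and letting the prover
drive a counter machine, are classical devices~\cite{DS92,CL89}. The measurement of
Lemma~\ref{lem:exclusion} is an instance of state exclusion~\cite{CFS02,PBR12}. The new
ingredients are a horizon bound for quantum safety, a deadline that the verifier enforces
through the objections of the prover, and the use of state exclusion to certify that a
counter is nonzero.

\section{Definitions}

A \emph{measurement} on $\comp^d$ is a finite list of $d\times d$ matrices $E_i$ with
$\sum_i E_i^\dagger E_i=I$. Outcome $i$ changes a vector $v$ to $E_iv$, and a positive
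semidefinite matrix $\rho$ to $E_i\rho E_i^\dagger$. We usually leave states unnormalized,
so that $\|v\|^2$, or $\tr\rho$, is the probability of the outcomes so far. The
\emph{support} $\Supp(\rho)$ is the image of $\rho$, and $P_U$ is the orthogonal projection
onto a subspace $U$. For $R,\rho\geq 0$ we have $\tr(R\rho)=0$ iff
$\Supp(\rho)\subseteq\ker R$.

\medskip\noindent{\em Verifiers.}
A \emph{verifier} has finitely many control states, a two-way read-only head on an input
$w$ of length $n$ between two endmarkers, and a register $\comp^{d}$ that starts in
$\ket0$. The dimension $d$ does not depend on $w$. A \emph{configuration} is a control
state with a head position. Apart from an accepting and a rejecting state, in which the
verifier halts, control states are of two kinds.
\begin{itemize}
\item In an \emph{internal} state, the verifier applies a measurement with algebraic
entries, selected by the state and the scanned symbol. The outcome then selects the next
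state and the head move. The initial state is internal.
\item In a \emph{communication} state, the verifier sends a symbol determined by the state.
The prover replies with a symbol of a fixed finite alphabet, which selects the next state.
\end{itemize}
The verifier has \emph{public coins} if it sends each measurement outcome as soon as it is
obtained. With rational amplitudes, this is the constant-space model of~\cite{Yak12a}. In
a verifier with \emph{quantum messages}, a tensor factor $\M$ of the register is also
handed to the prover, and returned, at each communication.

\medskip\noindent{\em Provers and languages.}
With classical messages, a \emph{prover} is an arbitrary function from the input and the
symbols received so far to replies. Randomized provers are mixtures of these and change
nothing below. With quantum messages, a prover applies arbitrary quantum operations to the
messages and to a private memory of any dimension. A verifier \emph{verifies} $L$ if
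(a)~for each $w\in L$, some prover makes it accept with probability at least $2/3$, and
(b)~for each $w\notin L$, it rejects with probability at least $2/3$ against every prover.
The resulting classes are $\AMq$ for public coins, $\IPq$ for arbitrary verifiers with
classical messages, and $\QIPq$ for quantum messages.

\medskip\noindent{\em Quantum POMDPs.}
A \emph{quantum POMDP} is a tuple $G=\langle S,\Sigma,d,\Phi,s_0,\rho_0\rangle$. Here $S$
is a finite set of \emph{visible states}, $\Sigma$ is a finite set of actions, $s_0\in S$,
and $\rho_0$ is a $d\times d$ density matrix. For $s,s'\in S$ and $a\in\Sigma$, the map
$\Phi_{s,a,s'}$ on $d\times d$ matrices is completely positive, and
$\sum_{s'}\Phi_{s,a,s'}$ does not increase the trace. Action $a$ leads from $(s,\rho)$ to
one of the pairs $(s',\Phi_{s,a,s'}(\rho))$, and the trace that is lost is the probability
of \emph{failure}. The \emph{safety} objective is never to fail.

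In algorithms, $\rho_0$ and the linear maps $\Phi_{s,a,s'}$ are given by matrices over a
fixed number field $\field\subseteq\comp$ closed under conjugation, whose elements are
written in a fixed basis over $\mathbb{Q}$. The \emph{size} $N$ of $G$ is the length of
this description, so $N\geq\max(2,|S|,|\Sigma|,d)$.

\medskip\noindent{\em Strategies and values.}
A \emph{history} with $j$ steps is a sequence of $j+1$ visible states. A \emph{strategy} is
a function $\alpha:S^+\to\Sigma$, and $\Phi^\alpha_h$ is the composition of the maps along
the history $h$ when the actions are chosen by $\alpha$. If $h$ leads from $s_0$ to $s$,
the pair $(s,\Phi^\alpha_h(\rho_0))$ is \emph{reachable}. The \emph{failure operator}
$R^\alpha_j(s)$ is defined by
\[
\tr\bigl(R^\alpha_j(s)\,\rho\bigr)=\tr\rho-\sum_h\tr\Phi^\alpha_h(\rho)
\quad\text{for all }\rho,
\]
where $h$ ranges over the histories with $j$ steps from $s$. We have
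$0\leq R^\alpha_j(s)\leq R^\alpha_{j+1}(s)\leq I$, and we denote the limit by
$R^\alpha_\infty(s)$. For $j\leq\infty$ let
$\val_j=\sup_\alpha\,(1-\tr(R^\alpha_j(s_0)\rho_0))$. The \emph{value} of $G$ is
$\val=\val_\infty$. We call $G$ \emph{positive winning} if $\val>0$, and \emph{almost-sure
winning} if some strategy fails with probability~$0$.

\medskip\noindent{\em Complexity classes.}
Let $A_0(t)=t+1$ and $A_{k+1}(t)=A_k^{t+1}(1)$, where the exponent denotes iteration, and
let $\Ack(n)=A_n(n)$. Each $A_k$ is increasing, and it is standard that
\begin{equation}\label{eq:ack}
A_k(t)>t,\qquad A_k(t+1)\leq A_{k+1}(t),\qquad A_k(A_k(t))\leq A_{k+2}(t),
\end{equation}
and that every unary primitive recursive function is bounded by some $A_k$. We use the
classes
\[
\PR=\bigcup_k\DTIME(A_k(n)),\qquad \LINACK=\bigcup_c\DTIME(\Ack(cn)),
\]
of which the first consists of the primitive recursive languages, and the class $\REC$ of
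decidable languages. The class ACKERMANN is the union of $\DTIME(\Ack(f(n)))$ over
primitive recursive $f$, and hardness for it refers to primitive recursive
reductions~\cite{Sch16}. Since $\Ack$ is computable in time elementary in its value,
diagonalizing against time $\Ack(n)$ and time $\Ack(n^2)$ gives
$\PR\subsetneq\LINACK\subsetneq\REC$.

\section{Upper Bounds for Verifiers with Classical Messages}\label{sec:upper}

We first solve quantum POMDPs with safety objectives, and then apply the solution to
verifiers. The classical algorithm of~\cite{CDH10} computes the almost-sure winning states
by a subset construction and asks whether one of them can be reached safely. The next
example shows that both steps have to change.

\begin{example}
Take one visible state, one action, and $\Phi(\rho)=E\rho E^\dagger$ with
$E=\mathrm{diag}(1,\frac12)$. From $(\ket0+\ket1)/\sqrt2$, the state after $j$ steps is
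$(\ket0+2^{-j}\ket1)/\sqrt2$, so the value is $\frac12$. Infinitely many supports are
reachable. None of them contains an almost-sure winning state, because the only such state
is $\ket0$. However, all of them have a nonzero overlap with $\ket0$. \qed
\end{example}

\noindent{\bf Almost-sure winning.}
For $j\leq\infty$, let $\W_j(s)$ be the set of subspaces $U\subseteq\comp^d$ such that
$U\subseteq\ker R^\alpha_j(s)$ for some strategy $\alpha$. These are the supports from
which failure can be avoided for $j$ steps. We write $\W_j$ for the family
$(\W_j(s))_{s\in S}$, which decreases with $j$.

\begin{lemma}\label{lem:chain}
There is a constant $c$ such that, in every quantum POMDP of dimension $d$ and size $N$,
we have $\W_m=\W_{m+1}$ for some $1\leq m\leq A_{3d+c}(N)$. Whenever $\W_m=\W_{m+1}$, we
also have $\W_m=\W_\infty$.
\end{lemma}

\begin{proof}
A strategy consists of a first action and an independent continuation for each successor
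$s'$, and the failure probabilities of these parts are nonnegative and add up. Hence
$U\in\W_{j+1}(s)$ iff there is an action $a$ with
\[
\sum_{s'}\tr\Phi_{s,a,s'}(P_U)=\tr P_U
\quad\text{and}\quad
\Supp(\Phi_{s,a,s'}(P_U))\in\W_j(s')\ \text{ for all }s'.
\]
So $\W_j$ determines $\W_{j+1}$, and $\W_m=\W_{m+1}$ implies $\W_j=\W_m$ for all finite
$j\geq m$. For $U\in\W_m(s)$, the sets $\{\alpha\mid U\subseteq\ker R^\alpha_j(s)\}$ are
then nonempty, nested, and closed in the compact space $\Sigma^{S^+}$. A strategy in their
intersection shows that $U\in\W_\infty(s)$.

\smallskip\noindent{\em A rank.}
Call the maximal members of $\W_j(s)$ its \emph{components}. Each is the kernel of a
failure operator. The first $j$ steps of a strategy from $s$ are specified by fewer than
$N^j$ actions, so there are at most $N^{N^j}$ components over all $s$. This number is at
most $H(N+j)$, where $H(t)=2^{2^{t^2}}$. Let $v_j\in\nat^{d+1}$ list the numbers of
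components of dimension $d,d-1,\dots,0$, summed over $s$.

Suppose that $\W_{j+1}\neq\W_j$. Call a component of $\W_j(s)$ \emph{lost} if it is not in
$\W_{j+1}(s)$; at least one component is lost. A component that is not lost is a component
of $\W_{j+1}(s)$, and every other component of $\W_{j+1}(s)$ is a proper subspace of a lost
one. So the count drops in the largest dimension of a lost component, and does not change
in higher dimensions. Thus $v_{j+1}$ is lexicographically smaller than $v_j$.

\smallskip\noindent{\em Length of the descent.}
Define the nondecreasing functions $\ell_0(t)=t+1$ and
$\ell_{D+1}(t)=\ell_D^{H(t)+1}(t)$. We claim that if $u_t,u_{t+1},\dots,u_{t'}$ is strictly
decreasing in the lexicographic order on $\nat^D$, and the entries of each $u_i$ are at
most $H(i)$, then $t'<\ell_D(t)$. For $D=0$ this is clear. For $D+1$, cut the sequence into
blocks with constant first entry. There are at most $H(t)+1$ blocks, and by induction a
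block that starts at index $i$ ends before $\ell_D(i)$. The claim follows.

Fix $e$ such that $H(t)+t\leq A_e(t)$ for all $t$. If $\ell_D\leq A_k$ with $k\geq e$, then
by~\eqref{eq:ack},
\[
\ell_{D+1}(t)\leq A_k^{H(t)+1}(t)\leq A_k^{H(t)+t+1}(1)=A_{k+1}(H(t)+t)\leq A_{k+3}(t).
\]
Hence $\ell_D\leq A_{e+3D}$. Taking $u_{N+j}=v_j$ and $D=d+1$ gives the bound on $m$. \qed
\end{proof}

\noindent{\bf Positive winning and the value.}
The next lemma is a quantum and quantitative counterpart of~\cite[Lemma~1]{CDH10}. It says
that little is lost by playing for a bounded time and then betting on one almost-sure
winning subspace.

\begin{lemma}\label{lem:switch}
Let $m\geq1$ satisfy $\W_m=\W_\infty$, and let $\eta\in(0,1]$ be a lower bound on the
nonzero eigenvalues of all operators $R^\alpha_m(s)$. Then
(a)~$\val_{Km}-\frac1{\eta K}\leq\val\leq\val_{Km}$ for every integer $K\geq1$; and
(b)~$\val>0$ iff $\tr(P_Z\rho)>0$ for some reachable pair $(s,\rho)$ and some
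$Z\in\W_m(s)$.
\end{lemma}

\begin{proof}
Let $Z\in\W_m(s)$, and choose a strategy $\beta$ with $Z\subseteq\ker R^\beta_\infty(s)$.
The operator $R^\beta_\infty(s)$ is Hermitian, vanishes on $Z$, and is at most $I$. Hence
it is at most $I-P_Z$. So from \emph{every} pair $(s,\rho)$, the strategy $\beta$ survives
forever with probability at least $\tr(P_Z\rho)$. This proves the ``if'' part of~(b).

Let $\alpha$ attain $\val_{Km}$, and let $p_i$ be the probability that $\alpha$ survives
$im$ steps. There is an $i<K$ with $p_i-p_{i+1}\leq 1/K$. For each history $h$ with $im$
steps from $s_0$, let $\rho_h=\Phi^\alpha_h(\rho_0)$, let $R_h$ be the $m$-step failure
operator of the continuation of $\alpha$ after $h$, and let $Z_h=\ker R_h$. Then
$Z_h\in\W_m(s)$ for the last state $s$ of $h$, and $R_h\geq\eta(I-P_{Z_h})$. Therefore
\begin{equation}\label{eq:switch}
\sum_h\tr(P_{Z_h}\rho_h)\ \geq\ \sum_h\Bigl(\tr\rho_h-\frac{\tr(R_h\rho_h)}{\eta}\Bigr)
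\ =\ p_i-\frac{p_i-p_{i+1}}{\eta}\ \geq\ \val_{Km}-\frac1{\eta K}.
\end{equation}
Follow $\alpha$ for $im$ steps, and after $h$ switch to the strategy $\beta$ chosen for
$Z_h$. The probability of surviving forever is at least the left side
of~\eqref{eq:switch}. As $\val\leq\val_{Km}$ is clear, this proves~(a). If $\val>0$, the
right side of~\eqref{eq:switch} is positive for large $K$, and so is some term on the left.
This completes~(b). \qed
\end{proof}

\begin{theorem}\label{thm:algorithm}
There is a constant $c$, depending only on $\field$, such that for a quantum POMDP of
dimension $d$ and size $N$, almost-sure and positive winning can be decided in time
$A_{3d+c}(N)$, and the value can be approximated within $1/q$ in time $A_{3d+c}(N+q)$.
\end{theorem}

\begin{proof}
Compute the components of $\W_1,\W_2,\dots$ by enumerating finite-horizon strategies, until
$\W_m=\W_{m+1}$. This takes time elementary in $N+m$. By Lemma~\ref{lem:chain}
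and~\eqref{eq:ack}, it suffices to finish in time elementary in $N+m$, or in $N+m+q$ for
the value. Almost-sure winning holds iff $\Supp(\rho_0)\in\W_m(s_0)$.

For positive winning, let $U_j(s)$ be the sum of the supports of all $\rho$ such that
$(s,\rho)$ is reachable within $j$ steps. Two positive semidefinite matrices with the same
support are bounded by multiples of each other, so their images under a positive map have
the same support. Hence
\[
U_{j+1}(s')=U_j(s')+\sum_{s,a}\Supp\bigl(\Phi_{s,a,s'}(P_{U_j(s)})\bigr).
\]
This sequence is stationary after $d|S|$ steps. By Lemma~\ref{lem:switch}(b), we only have
to test whether some $U_{d|S|}(s)$ is not orthogonal to some component of $\W_m(s)$.

For the value we need $\eta$. The product of the nonzero eigenvalues of $R^\alpha_m(s)$ is,
up to sign, a coefficient of its characteristic polynomial. It is thus a nonzero element of
$\field$ whose bit size $b$ is elementary in $N+m$. Such an element has modulus at least
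$2^{-O(b)}$: clear denominators, and use that the conjugates of a nonzero algebraic integer
have a product of modulus at least~$1$. All the eigenvalues lie in $[0,1]$, so we can take
$\eta=2^{-O(b)}$. Now let $K=\lceil 2q/\eta\rceil$, compute $\val_{Km}$ within $1/(2q)$ by
enumerating strategies, and apply Lemma~\ref{lem:switch}(a). \qed
\end{proof}

\noindent{\bf From verifiers to quantum POMDPs.}
With public coins the head position is part of the visible state. With private coins it is
part of the hidden space, whose dimension then grows with the input.

\begin{theorem}\label{thm:upper}
$\AMq\subseteq\PR$ and $\IPq\subseteq\LINACK$.
\end{theorem}

\begin{proof}
Fix a verifier for $L$, and a field $\field$ that contains its amplitudes. For an input $w$
we build a quantum POMDP whose value is the supremum, over provers, of the probability that
the verifier never rejects. This value is at least $2/3$ if $w\in L$ and at most $1/3$
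otherwise, so Theorem~\ref{thm:algorithm} with $q=7$ decides $L$.

\smallskip\noindent{\em Public coins.}
A visible state is a configuration together with the last measurement outcome, the hidden
space is the register, and the actions are the replies. One step simulates one step of the
verifier, and the action is ignored in internal states. Rejection is failure, and accepting
states are absorbing. The prover can reconstruct the history of visible states from the
conversation, and conversely, so provers correspond to strategies. The dimension is
constant and the size is polynomial in $n$. Hence $L\in\PR$.

\smallskip\noindent{\em Private coins.}
Let $C$ be the set of configurations. The hidden space is $\comp^C$ tensored with the
register, and has dimension $O(n)$. Let $\rho_0$ be the initial state of the verifier in
this space. Let $\Psi$ be the completely positive map that performs one step on internal
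configurations and annihilates the others. Let $\Delta_a$ be the trace-preserving map that
processes the reply $a$ on communication configurations and keeps the others unchanged. For
each symbol $\sigma$, let $\Pi_\sigma$ project onto the configurations that send $\sigma$,
and let $\Pi_{\mathsf{rej}}$ project onto the rejecting ones. For $\sigma$ a symbol or
$\mathsf{rej}$, put
\[
\Theta_{a,\sigma}(\rho)=\sum_{j\geq0}\Pi_\sigma\,\Psi^j(\Delta_a(\rho))\,\Pi_\sigma .
\]
The terms describe disjoint events, so the series converges. By Abel's theorem, each entry
of $\Theta_{a,\sigma}$ is the limit, as $\xi$ increases to $1$, of a rational function in
$\field(\xi)$ obtained from $(\mathrm{id}-\xi\Psi)^{-1}$. So the entries lie in $\field$
and can be computed in elementary time.

The visible states are the symbols, an initial state $s_0$, and an absorbing safe state
$\top$. For $s\neq\top$ and each symbol $\sigma$, let
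$\Phi_{s,a,\sigma}=\Theta_{a,\sigma}$, and let
\[
\Phi_{s,a,\top}(\rho)=\Bigl(\tr\rho-\tr\Theta_{a,\mathsf{rej}}(\rho)
-\sum_{\sigma\neq\mathsf{rej}}\tr\Theta_{a,\sigma}(\rho)\Bigr)\rho_0 .
\]
No transition enters $s_0$. Thus $\top$ collects the runs that accept or that compute
forever in silence, and failure is exactly rejection. Strategies are provers, up to a first
action that has no effect. By~\eqref{eq:ack}, the running time $A_{O(n)}(N+7)$ is at most
$\Ack(O(n))$. \qed
\end{proof}

\section{Lower Bounds for Verifiers with Classical Messages}\label{sec:lower}

We now give protocols that match Theorem~\ref{thm:upper}. The prover sends a certificate of
membership, which is easy to check once it ends. The difficulty is to reject a prover who
never ends it, without harming an honest prover whose certificate is extremely long. We
begin with two tools.

\smallskip\noindent{\bf Rounds.}
Our verifiers work in \emph{rounds}. They announce each new round and reset the register
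with the measurement $(\ket0\bra i)_i$. A round ends with a verdict, or else the next round
starts. Consider the following conditions, for a language $L$ and $\varepsilon>0$. The
first three are to hold for every input $w$ and every prover, conditionally on everything
up to the reset that starts the round.
\begin{itemize}
\item[(R1)] The round ends with probability~$1$.
\item[(R2)] It gives a verdict with probability at least $\delta>0$, where $\delta$ depends
only on $w$.
\item[(R3)] If $w\notin L$, it accepts with at most $\varepsilon$ times the probability
with which it rejects.
\item[(R4)] If $w\in L$, there is a prover against which no round rejects.
\end{itemize}
By (R1) and (R2), the verifier halts with probability~$1$ against every prover, no matter
how small $\delta$ is. Members are then accepted with probability~$1$ by (R4). Summing (R3)
over the rounds shows that nonmembers are rejected with probability at least
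$1-\varepsilon$.

\smallskip\noindent{\bf Integer arithmetic in amplitudes.}
The following construction is standard (see~\cite{Yak12a}). Given integer matrices
$T_1,\dots,T_l$, choose a rational $\lambda>0$ such that
$I-\lambda^2\sum_iT_i^\dagger T_i$ is positive definite. Completing squares writes this
matrix as $\sum_j\frac{p_j}{q_j}\ket{v_j}\bra{v_j}$, with positive integers $p_j,q_j$ and
rational vectors $v_j$. The matrices $\lambda T_i$, together with $p_jq_j$ copies of
$\frac1{q_j}\ket0\bra{v_j}$ for each $j$, form a rational measurement. To \emph{apply}
$T_1,\dots,T_l$ means to perform this measurement, and to end the round without a verdict
if one of the added outcomes occurs.

A register proportional to $(1,x_1,\dots,x_l)$ \emph{stores} the integers $x_1,\dots,x_l$.
Any affine update with integer coefficients is performed by applying one matrix. A fair
coin is obtained from four copies of $I/2$, and a uniform choice among three values from
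nine copies of $I/3$.

\smallskip\noindent{\bf A deadline.}
Fix $k,r\geq1$. We consider counters $z,y_0,\dots,y_k$ over $\nat$, a pointer
$p\in\{0,\dots,k\}$, and ten instructions:
\begin{itemize}
\item $z^+$, $z^-$, $z^0$ increment, decrement, and reset $z$;
\item $y^+$, $y^-$, $y^0$ do the same to $y_p$;
\item $\iup$ and $\idown$ increment and decrement $p$;
\item $\ibot$ asserts that $p=0$, and $\itop$ asserts that $p=k$.
\end{itemize}
An instruction is \emph{illegal} if it decrements a counter that is zero, moves $p$ out of
its range, or makes a false assertion. A word of instructions is \emph{legal from $t$} if
no illegal instruction occurs when it is run from $z=t$, $y_0=\dots=y_k=0$, and $p=0$.
Define the regular languages
\begin{align*}
\Move&=z^-\,y^+,\\
\Carry&=z^-\,z^0\,(y^0\,\iup)^*\,y^-\,(y^-\,z^+)^*\,y^0\,\iup\;y^+\,\idown^*\,\ibot,\\
\Lambda_r&=(\Move\cup\Carry)^*\;\iup^*\,\itop\;(y^-)^r,
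\end{align*}
and let $B=A_k^r(0)$. Note that $B\geq A_k(r-1)$.

\begin{lemma}\label{lem:deadline}
(a)~If $t<B$, then no word of $\Lambda_r$ is legal from $t$.
(b)~Some word of $\Lambda_r$ is legal from $B$.
\end{lemma}

\begin{proof}
Define the \emph{weight} of a valuation $(y,z)$ as
$A_k^{y_k}(\cdots A_1^{y_1}(A_0^{y_0}(z))\cdots)$. In a legal word, each block from
$\Move$ or $\Carry$ starts and ends with $p=0$.

(a)~The block $\Move$ preserves the weight. Consider a legal block from $\Carry$ that runs
its first loop $j$ times and its second loop $i$ times. It requires $z\geq1$, $j<k$, and
$y_j\geq i+1$. It sets $y_0,\dots,y_j$ to $0$, sets $z$ to $i$, and increments $y_{j+1}$.
In the weight, this replaces the inner term $A_j^{y_j}(\cdots A_0^{y_0}(z)\cdots)$ by
\[
A_{j+1}(i)=A_j^{i+1}(1)\leq A_j^{y_j}(\cdots A_0^{y_0}(z)\cdots).
\]
So no block increases the weight. The initial weight is $t$. The suffix
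$\iup^*\,\itop\,(y^-)^r$ requires $y_k\geq r$, and thus a weight of at least $B$.

(b)~We work backwards from the valuation with $y_k=r$ and all other counters zero, which
has weight $B$ and allows the suffix. Let $(y,z)$ be a valuation with $y\neq0$. If $y_0>0$,
it is reached by $\Move$ from the valuation with $y_0-1$ in place of $y_0$ and $z+1$ in
place of $z$. Otherwise, let $j+1$ be the least index of a nonzero entry of $y$. Then
$(y,z)$ is reached by a block of $\Carry$ from $(y',1)$, where $y'_{j+1}=y_{j+1}-1$,
$y'_j=z+1$, and $y'$ agrees with $y$ elsewhere. In both cases the predecessor has the same
weight, and its vector $(y_k,\dots,y_0)$ is lexicographically smaller. After finitely many
steps we reach $y=0$, where $z$ equals the weight $B$. \qed
\end{proof}

The verifier has no reliable way to see whether a counter stored in an amplitude is zero.
It will therefore run random instructions and leave it to the prover to point out an illegal
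one. A false objection can be exposed with positive probability, and a true one carries no
risk.

\smallskip\noindent{\bf Certificates.}
Let $L$ be decided by a deterministic one-tape Turing machine with initial state $q_0$ in
time $\tau(n)>n$. The textbook reduction to the modified Post correspondence
problem~\cite[Section~8.5]{HU79} gives alphabets $\Gamma,\Gamma'$ and morphisms
$g,h:\Gamma^*\to\Gamma'^*$, which depend only on the machine, such that
\[
w\in L\quad\text{iff}\quad q_0\,w\,\#\,g(u)=h(u)\ \text{ for some }u\in\Gamma^*.
\]
We call such a word $u$ a \emph{certificate}. Each member has a certificate of length
$O(\tau(n)^2)$, for which $h(u)$ lists the successive configurations and then erases the
last one symbol by symbol. We identify the letters of $\Gamma'$ with the nonzero digits in
base $b=|\Gamma'|+1$, so that the value $\num(v)$ determines the word $v$.

\smallskip\noindent{\bf The protocol with public coins.}
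Let $L\in\PR$. Choose a constant $k$ such that members of length $n$ have certificates
shorter than $A_k(n)$, and let $r=n+1$. These certificates are then shorter than $B$. Choose
an integer $J$ with $J^2\geq1/\varepsilon$. The register has dimension $k+5$ and stores
$X,Y,z,y_0,\dots,y_k$. We write $\bra X,\bra Y,\dots$ for the corresponding coordinate
forms, and $\bra0$ for that of the constant coordinate. The pointer is kept in the control
state. A round starts with all these variables at zero, and proceeds as follows.
\begin{enumerate}
\item \emph{Input.} Scan the input and set $X:=\num(q_0w\#)$, one digit at a time.

\item \emph{Certificate.} Toss a coin. On heads, go to Step~3. On tails, ask the prover for
a letter. If the reply is $\gamma\in\Gamma$, perform
\[
X:=b^{|g(\gamma)|}X+\num(g(\gamma)),\quad
Y:=b^{|h(\gamma)|}Y+\num(h(\gamma)),\quad z:=z+1,
\]
and repeat Step~2. Any other reply ends the certificate. In that case apply the pair
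$\ket0\bra0$ and $J\,\ket0(\bra X-\bra Y)$; accept on the first outcome and reject on the
second.

\item \emph{Audit.} Generate a word of $\Lambda_r$, one instruction at a time, by a random
walk in an automaton that gives each word positive probability. The head counts the last
$r$ instructions. Before each instruction, end the round with probability $\frac12$.
Otherwise announce the instruction, and ask whether the prover objects.
\begin{itemize}
\item If there is no objection, execute the instruction. (For illegal instructions, let
counters become negative, move the pointer modulo $k+1$, and ignore assertions.)
\item If there is an objection, test it and end the round. For $z^-$, apply $\ket0\bra z$
and reject on that outcome. For $y^-$, do the same with $\ket0\bra{y_p}$. For any other
instruction, reject if it is legal.
\end{itemize}
If the word is completed without an objection, reject.
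\end{enumerate}

\begin{lemma}\label{lem:public}
The protocol satisfies (R1)--(R4). If $w\notin L$, then (R2) holds with rejection as the
verdict. Hence $\PR\subseteq\AMq$.
\end{lemma}

\begin{proof}
Condition (R1) is ensured by the coins in Steps~2 and~3.

For (R3), note that the verifier accepts only in Step~2. If the prover has sent $u$, then
$X=\num(q_0w\#g(u))$ and $Y=\num(h(u))$. For $w\notin L$ these integers differ, so
rejection at this point is $J^2(X-Y)^2\geq1/\varepsilon$ times as likely as acceptance.

For (R4), the prover sends in each round a certificate shorter than $B$, and in an audit
objects exactly at the first illegal instruction. If the certificate is completed, then
$X=Y$ and rejection has amplitude zero. An audit starts with $z<B$, so by
Lemma~\ref{lem:deadline}(a) it cannot be completed without an illegal instruction. The test
of a true objection never rejects.

For (R2), fix a prover, and a word $\pi\in\Lambda_r$ that is legal from $B$
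(Lemma~\ref{lem:deadline}(b)). Consider one branch of the round on which all updates
succeed, and on which the coin of Step~2 shows tails until the prover has either ended the
certificate or sent $B$ letters.
\begin{itemize}
\item If the prover ends the certificate, then acceptance has nonzero amplitude. If
$w\notin L$, so does rejection.
\item Otherwise, let the coin show heads and let the audit follow $\pi$. If the prover
never objects, the verifier rejects. If the prover objects, then the instruction is legal,
and the test rejects with nonzero amplitude.
\end{itemize}
The number of steps on this branch is bounded in terms of $n$, $B$, and $|\pi|$. The final
unnormalized state is a nonzero integer vector times one scalar per step, and these scalars
come from a fixed finite set of positive numbers. The probability of the branch thus has a
positive lower bound that depends only on $w$. \qed
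\end{proof}

\noindent{\bf The protocol with private coins.}
Let $L\in\LINACK$. By~\eqref{eq:ack} there is an integer $c\geq1$ such that members have
certificates shorter than $\Ack(c(n+1))$. Let $k+1=2c(n+2)$ and $r=1$. Then
$B=A_k(0)\geq\Ack(c(n+1))$, again by~\eqref{eq:ack}. The counters $y_0,\dots,y_k$ no longer
fit in the register, so the verifier follows only one of them, whose index $i$ is secret.

The register stores $X,Y,z,y$, and Steps~1 and~2 are unchanged. During the audit, the head
position and a control variable with $2c$ values represent a residue $o$ modulo $k+1$. The
verifier can increment and decrement $o$, and compare it with $0$ and with $k$. At the start
of the audit it sets $o:=0$ and increments $o$ for as long as a coin shows tails. This
defines $i=-o \bmod (k+1)$, and the verifier records whether $i=0$. The audit is modified as
follows.
\begin{itemize}
\item The instructions $\iup$ and $\idown$ increment and decrement $o$, so that
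$o\equiv p-i$ throughout.
\item The instructions $y^+,y^-,y^0$ act on $y$ if $o=0$ and are skipped otherwise, so that
$y=y_i$ throughout.
\item An objection to $y^-$ is tested only if $o=0$, in which case $y=y_p$. An objection to
$\iup$, $\idown$, $\ibot$, or $\itop$ is tested only if $i=0$, in which case $o=p$. All
other objections are tested as before. An objection that is not tested ends the round
without a verdict.
\end{itemize}
The only messages of the verifier are the announcements of rounds, the requests for letters,
and the instructions.

\begin{lemma}\label{lem:private}
The modified protocol satisfies (R1)--(R4). Hence $\LINACK\subseteq\IPq$.
\end{lemma}

\begin{proof}
Every test that is performed concerns the correct counter or pointer value. So the arguments
for (R1), (R3), and (R4) in Lemma~\ref{lem:public} apply unchanged.

For (R2), take the branch from that proof; only the case of an audit needs attention. The
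messages sent along the branch are the same for every $i$. Hence whether the prover objects
to $\pi$, and where, does not depend on $i$. If the prover objects to an instruction $y^-$,
let $i$ be the value of the pointer at that instruction. In all other cases let $i=0$. This
index is drawn with probability at least $2^{-(k+1)}$, and with it the objection, if there
is one, is tested. So the verifier rejects with a probability that has a positive lower
bound depending only on $w$. \qed
\end{proof}

The bounds of this section and the previous one combine as follows; see also
Table~\ref{tab:pomdp}.

\begin{theorem}\label{thm:classical}
(a)~$\AMq=\PR$ and $\IPq=\LINACK$.
(b)~Almost-sure and positive winning for quantum POMDPs with safety objectives are
ACKERMANN-complete. It is ACKERMANN-hard even to tell value $1$ from value $0$, when every
map has the form $\rho\mapsto E\rho E^\dagger$ with $E$ rational.
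\end{theorem}

\begin{proof}
Part~(a) is Theorem~\ref{thm:upper} with Lemmas~\ref{lem:public} and~\ref{lem:private}. The
upper bound in~(b) is Theorem~\ref{thm:algorithm}.

For hardness, let $L$ be in ACKERMANN. Its members have certificates shorter than
$\Ack(f(n))$, for some primitive recursive $f\geq1$. Given $w$, build the verifier with
public coins for $k=2f(n)$ and $r=1$, so that $B\geq\Ack(f(n))$, and let it start a new
round instead of accepting. Translate it into a quantum POMDP as in the first case of
Theorem~\ref{thm:upper}. The construction is primitive recursive, the maps have the required
form, and the proof of Lemma~\ref{lem:public} applies to the input $w$. If $w\in L$, then
some strategy never fails, by (R4). If $w\notin L$, then under every strategy each round
ends almost surely and fails with probability at least $\delta$, so the value is $0$. \qed
\end{proof}

\begin{table}[h]
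\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Safety objective & Positive & Almost-sure\\
\hline
Classical POMDPs (see~\cite{CDH10})\, & EXPTIME-complete & EXPTIME-complete\\
\hline
Quantum, fixed dimension & primitive recursive & primitive recursive\\
\hline
Quantum POMDPs & \,ACKERMANN-complete\, & \,ACKERMANN-complete\,\\
\hline
\end{tabular}
\end{center}
\caption{Complexity of safety. The last two rows are Theorems~\ref{thm:algorithm}
and~\ref{thm:classical}.}\label{tab:pomdp}
\end{table}

\section{Optimal Bounds for Verifiers with Quantum Messages}\label{sec:quantum}

A quantum prover has a continuum of moves, so the counting in Lemma~\ref{lem:chain} does not
apply. We show that decidability survives, and that no time bound does.

\smallskip\noindent{\bf Upper bound.}
Compactness replaces the explicit horizon of Lemma~\ref{lem:switch}.

\begin{lemma}\label{lem:decidable}
$\QIPq\subseteq\REC$.
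\end{lemma}

\begin{proof}
Fix a verifier for $L$ and an input $w$. We regard the classical symbols as part of $\M$,
and let $\mu=\dim\M$. After purification, a prover is a sequence of isometries
$V_j:\M\otimes\mathcal{P}_{j-1}\to\M\otimes\mathcal{P}_j$ with $\mathcal{P}_0=\comp$, one
for each communication. The image of $V_j$ is spanned by $\mu\dim\mathcal{P}_{j-1}$ vectors,
each of which has $\mu$ components in $\mathcal{P}_j$. Restricting successively to the spans
of these components, and then padding, we may assume that $\dim\mathcal{P}_j=\mu^{2j}$. The
provers now form a product of compact sets, which is compact.

Let $\mathit{acc}_t(P)$ and $\mathit{rej}_t(P)$ be the probabilities of acceptance and
rejection within $t$ steps against the prover $P$. They are nondecreasing in $t$. They are
also computable polynomials, with real algebraic coefficients, in the real and imaginary
parts of the entries of $V_1,\dots,V_t$. By Tarski's decision procedure for the reals, we
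can test for $t=1,2,\dots$ whether
\[
\text{(i) } \mathit{acc}_t(P)>\tfrac12 \text{ for some }P,
\qquad\text{or}\qquad
\text{(ii) } \mathit{rej}_t(P)>\tfrac12 \text{ for all }P .
\]
If $w\in L$, then (i) holds for some $t$ and (ii) never holds. If $w\notin L$, then (i)
never holds, and the increasing open sets $\{P\mid\mathit{rej}_t(P)>\frac12\}$ cover all
provers. By compactness, (ii) then holds for some $t$. \qed
\end{proof}

\noindent{\bf Certifying that a counter is nonzero.}
In Section~\ref{sec:lower}, a prover could claim without risk that a counter is zero exactly
when it was. Quantum messages give such a test for the opposite claim. For $x\in\nat$ and
$i\in\{1,2,3\}$, let
\[
\varphi_{x,i}=\frac{\ket0+x\ket i}{\sqrt{1+x^2}}\in\comp^4 .
\]
In the \emph{exclusion test}, the verifier draws $i$ uniformly and in secret, and sends
$\varphi_{x,i}$. The prover names an element of $\{1,2,3\}$, and fails if that element
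is~$i$.

\begin{lemma}\label{lem:exclusion}
If $x=0$, then every prover fails the exclusion test with probability $\frac13$. If
$x\geq1$, then a prover who knows $x$ can pass it with probability~$1$.
\end{lemma}

\begin{proof}
If $x=0$, the message does not depend on $i$, and neither does the answer. Let $x\geq1$. The
three unit vectors $\varphi_{x,i}$ have pairwise inner products
$\kappa=1/(1+x^2)\leq\frac12$. Define the unit vectors
\[
\chi_i=\frac1{\sqrt2}\sum_{j\in\{1,2,3\}\setminus\{i\}}\ket j\in\comp^3,
\qquad
\zeta_i=\sqrt{2\kappa}\,\ket0+\sqrt{1-2\kappa}\,\ket i\in\comp^4 .
\]
The vectors $\chi_i\otimes\zeta_i$ have pairwise inner products $\frac12\cdot2\kappa=\kappa$.
As the Gram matrices agree, one isometry from $\comp^4$ to $\comp^3\otimes\comp^4$ maps each
$\varphi_{x,i}$ to $\chi_i\otimes\zeta_i$. The prover applies it, measures the first factor,
and names the outcome, which is never~$i$. \qed
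\end{proof}

\noindent{\bf The protocol with quantum messages.}
Let $L$ be decidable. There is a deterministic machine with finitely many counters that,
started with $\num(w)$ in its first counter and zero in the others, always halts, and
accepts iff $w\in L$~\cite{Min67}. Its instructions are increments, and tests that branch on
whether a counter is zero and decrement it if it is not. The verifier keeps each counter in
a separate qubit, with the value $x$ stored as a vector proportional to $\ket0+x\ket1$. It
also has a message register $\M=\comp^4$. Fix a power $\theta$ of $\frac12$ with
$\theta\leq\min(\varepsilon,1)/6$.

In a round, the verifier loads $\num(w)$ and simulates the machine, updating the counters by
integer matrices as before. Before each instruction, it ends the round with probability
$\frac12$. At a test, it asks the prover whether the counter is zero, and then tosses a
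coin. On tails, it trusts the claim and continues. On heads, it checks the claim as follows
and ends the round.
\begin{itemize}
\item For the claim ``zero'', it measures the qubit and rejects on outcome~$1$.
\item For the claim ``nonzero'', it resets $\M$, draws $i$, and exchanges the basis vectors
$\ket1\ket0$ and $\ket0\ket i$ of the qubit and $\M$. This leaves $\varphi_{x,i}$ in $\M$.
It then runs the exclusion test, reading a malformed answer as $1$, and rejects if the
prover fails.
\end{itemize}
If the simulated machine rejects, the verifier rejects. If the machine accepts, the verifier
accepts with probability $\theta$, and otherwise ends the round.

\begin{lemma}\label{lem:quantum}
This protocol satisfies (R1)--(R4). Hence $\REC\subseteq\QIPq$.
\end{lemma}

\begin{proof}
Condition (R1) is ensured by the coin before each instruction. A truthful prover knows the
counter values and passes all checks by Lemma~\ref{lem:exclusion}, which gives (R4).

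Fix any prover, and let $F$ be the event that it makes a false claim in the round. The
counter qubits do not interact with $\M$ before a check. So up to the first false claim they
hold the true values and are not entangled with the prover. That claim is checked with
probability $\frac12$. A false ``zero'' is then rejected with probability
$x^2/(1+x^2)\geq\frac12$, and a false ``nonzero'' with probability $\frac13$. Hence
\[
\Pr(F\text{ and reject})\geq\tfrac16\Pr(F).
\]
If $w\notin L$, the simulation can reach acceptance only after a false claim. So
$\Pr(\text{accept})\leq\theta\Pr(F)\leq\varepsilon\Pr(\text{reject})$, which is (R3).

Let $\delta_0$ be the probability that the simulation is completed when all claims are true.
It depends only on $w$, and it is positive because the machine halts. Up to the first false
claim, the coins and the outcomes of the updates have the same law for every prover. So with
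probability at least $\delta_0$, either $F$ occurs or the simulation is completed without a
false claim. A verdict follows with probability at least $\frac16$ in the first case and at
least $\theta$ in the second. This gives (R2) with $\delta=\theta\delta_0$. \qed
\end{proof}

Theorem~\ref{thm:classical} and Lemmas~\ref{lem:decidable} and~\ref{lem:quantum}, with the
consequences of (R1)--(R4), give the main result, which Table~\ref{tab:main} summarizes.

\begin{theorem}\label{thm:main}
Finite quantum verifiers with algebraic amplitudes satisfy
\begin{enumerate}
\item $\AMq=\PR$, the primitive recursive languages;
\item $\IPq=\LINACK$, the languages decidable in time $\Ack(O(n))$;
\item $\QIPq=\REC$, the decidable languages.
\end{enumerate}
In particular, $\AMq\subsetneq\IPq\subsetneq\QIPq$. For every $\varepsilon>0$, each class is
unchanged if we require at once rational amplitudes, perfect completeness, soundness error
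at most $\varepsilon$, and halting with probability~$1$ on every input against every prover.
\end{theorem}

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Verifier & Languages & \,Upper bound\, & \,Protocol\,\\
\hline
Public coins & \,primitive recursive\, & Theorem~\ref{thm:upper} & Lemma~\ref{lem:public}\\
\hline
Private coins & time $\Ack(O(n))$ & Theorem~\ref{thm:upper} & Lemma~\ref{lem:private}\\
\hline
Quantum messages\, & decidable & Lemma~\ref{lem:decidable} & Lemma~\ref{lem:quantum}\\
\hline
\end{tabular}
\end{center}
\caption{The exact power of finite quantum verifiers under strong soundness.}\label{tab:main}
\end{table}

\end{document}
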